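\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=cyan,linkcolor=purple]{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PDP}{P_{\mathrm{DP}}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\df}{df}
\newcommand{\hassebase}{
\node (o) at (0,0) {0};
\node (a) at (-1,1) {1}; \node (b) at (0,1) {1}; \node (c) at (1,1) {1};
\node (ab) at (-1,2) {2}; \node (ac) at (0,2) {2}; \node (bc) at (1,2) {2};
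\draw (o)--(a) (o)--(b) (o)--(c) (a)--(ab) (a)--(ac) (b)--(ab) (b)--(bc)
(c)--(ac) (c)--(bc);}

\title{Matroid preschemes and undecidability for DP color functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The DP color function of a graph is the least number of colorings of an $m$-fold
cover, and it is bounded above by the chromatic polynomial. Kaul and Mudrock
asked which graphs attain this bound for every $m$, and Dong and Yang asked
which graphs attain it, or miss it, for all large $m$. In this paper, we prove
that these problems are undecidable and find their exact complexity: the first
class of graphs is $\Pi^0_1$-complete, and the other two are
$\Sigma^0_2$-complete. In particular, the point from which equality holds has no
computable bound. We phrase the count of colorings using a matroid prescheme in the sense of
Bibby, and we use the fixed points of the holonomies of short cycles to simulate a counter
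machine.
\end{abstract}

\maketitle

\section{Introduction}

DP-coloring, introduced by Dvo\v{r}\'ak and Postle \cite{DP}, generalizes list
coloring by letting the meaning of ``the same color'' change from edge to edge.
A choice of these meanings is a \textit{cover}, and the \textit{DP color
function} $\PDP(G,m)$ of Kaul and Mudrock \cite{KM} is the least number of
colorings of an $m$-fold cover of the graph $G$ (Definition~\ref{def:cover}). It
never exceeds the chromatic polynomial $P(G,m)$. For list colorings of a
connected graph, the analogous minimum equals $P(G,m)$ as soon as $m$ passes a
bound linear in the number of edges \cite{WQY}. For covers, equality may fail
for all large $m$, and understanding when it holds has been a main theme of the
subject. Kaul and Mudrock asked for which graphs it holds for every $m$
\cite[Question~3]{KM}. The same question for all large $m$ is singled out as
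fundamental in \cite{Hal}. Dong and Yang posed it together with the problem of
determining the graphs for which the inequality is eventually strict
\cite[Problem~2]{DY}.

In this paper, we settle these problems by showing that they have no effective
answer, and we locate each of them in the arithmetical hierarchy. More
precisely:
\begin{itemize}
\item the graphs with $\PDP(G,m)=P(G,m)$ for every $m$ form a
$\Pi^0_1$-complete set (Theorem~\ref{thm:all});
\item the graphs with equality for all large $m$, and the graphs with strict
inequality for all large $m$, form $\Sigma^0_2$-complete sets
(Theorem~\ref{thm:large});
\item in neither of these two cases is the meaning of ``large'' bounded by a
computable function of the number of vertices (Corollary~\ref{cor:threshold}).
\end{itemize}
The second statement is stronger than undecidability. It says that neither
property, nor its negation, is equivalent to the existence of a finite
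certificate that can be checked mechanically. All three statements come from a
construction which turns a counter machine into a graph whose DP color function
follows the run of the machine (Theorem~\ref{thm:sim} and
Figure~\ref{fig:plan}).

We phrase the count of colorings using Bibby's idea \cite{Bib} of gluing matroids along a
simplicial poset, in which a set of atoms may have any number of joins. We
attach such a \textit{matroid prescheme} to a cover
(Definition~\ref{def:prescheme}), as Bibby does to the Dowling posets of
\cite{BG}. Its local matroids know whether the permutation obtained by going
around a cycle is the identity. When it is not, the joins above the cycle are
its fixed points. This extra information is what we program. By
Theorem~\ref{thm:estimate}, a bounded number of missing joins above a cycle of
length five can be paid for by a linear number of missing joins above cycles of
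length six. We build graphs in which such a trade is possible only when the set
of colors carries a long computation.

Earlier work on the comparison gives sufficient conditions and solves special
classes. Equality holds for all $m$ for chordal graphs, and it eventually fails
for graphs of even girth \cite{KM}. It eventually holds for graphs with a
dominating vertex \cite{MT}, and generalized theta graphs are classified in
\cite{Hal}. Dong and Yang \cite{DY} and Zhang and Dong \cite{ZD} gave general
criteria in both directions, in terms of the parities of certain shortest cycles.
Bipartite graphs and hypergraphs are treated in the recent papers
\cite{KMSU,CWD}. The use of inclusion-exclusion to isolate the effect of short
cycles is due to \cite{MT,DY}, and Theorem~\ref{thm:estimate} is a uniform
version of it.

On the algebraic side, machines were simulated in finite groups by Slobodskoi
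\cite{Slo}, and Bridson and Wilton \cite{BW} deduced that one cannot decide
whether a finitely presented group has a proper subgroup of finite index.
K\"uhne and Yashfe \cite{KY} transferred undecidability from groups to matroids
through Dowling geometries, and the optimization of fixed point statistics over
finite actions is studied in \cite{BCLV}. These works suggested our approach,
but we do not use their results. The existence of a finite action with given
properties lies on the first level of the hierarchy. To reach the second, we use
arbitrarily large actions in which one generator remains a transposition.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[box/.style={draw,rectangle,align=center,text width=2.6cm,
minimum height=1.05cm,font=\small}]
\node[box] (a) at (0,2) {counter machine};
\node[box] (b) at (4,2) {affine condition};
\node[box] (c) at (8,2) {group presentation};
\node[box] (d) at (12,2) {graph};
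\node[box] (e) at (0,0) {marked times};
\node[box] (f) at (4,0) {admissible orders};
\node[box] (g) at (8,0) {actions with a transposition};
\node[box] (h) at (12,0) {covers with few colorings};
\draw[->] (a)--node[above]{\S\ref{sec:machines}}(b);
\draw[->] (b)--node[above]{\S\ref{sec:affine}}(c);
\draw[->] (c)--node[above]{\S\ref{sec:graphs}}(d);
\draw[<->] (e)--(f); \draw[<->] (f)--(g);
\draw[<->] (g)--node[above]{\S\ref{sec:joins}}(h);
\draw[dashed] (a)--(e) (b)--(f) (c)--(g) (d)--(h);
\end{tikzpicture}
\caption{The constructions (top) and the data which they match (bottom).}
\label{fig:plan}
\end{figure}

\tableofcontents

\section{Covers and colorings}

We begin with the definitions from \cite{DP,KM}, written in terms of
permutations. Throughout, $G=(V,E)$ is a finite connected simple graph with $n$
vertices, and $[m]=\{1,\dots,m\}$. A cycle is identified with its set of edges.
For a permutation $g$ of a finite set, $\supp g$ is the set of points moved by
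$g$, and $\norm{g}=|\supp g|$. The number $\norm{g}$ is invariant under
conjugation and inversion, and $\norm{gh}\leq\norm{g}+\norm{h}$.

\begin{definition}\label{def:cover}
An \textbf{$m$-fold cover} of $G$ assigns to each edge $uv$ a matching between
$\{u\}\times[m]$ and $\{v\}\times[m]$. A map $f\colon V\to[m]$ \textbf{clashes}
on $uv$ if $(u,f(u))$ is matched with $(v,f(v))$, and it is a \textbf{coloring}
of the cover if it clashes on no edge. The \textbf{DP color function}
$\PDP(G,m)$ is the least number of colorings of an $m$-fold cover.
\end{definition}

A cover is \textbf{full} if all its matchings are perfect. A full cover is thus
a family $\sigma$ of permutations $\sigma_{uv}=\sigma_{vu}^{-1}$ of $[m]$, where
$(u,i)$ is matched with $(v,\sigma_{uv}(i))$. We write $P(G,\sigma)$ for its
number of colorings. A cover is \textbf{trivial} if it is full and, after
renaming the colors at each vertex, every $\sigma_{uv}$ is the identity. A
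trivial cover has $P(G,m)$ colorings.

\begin{definition}
Let $\sigma$ be a full cover. The \textbf{holonomy} of a closed walk is the
composite of the permutations along it. The \textbf{defect} $\df(C)$ of a cycle
$C$ is the number of points moved by its holonomy, which does not depend on the
starting vertex or direction. A subgraph is \textbf{balanced} if all its cycles
have defect zero.
\end{definition}

By renaming colors along a spanning tree, one sees that a full cover is trivial
if and only if $G$ is balanced.

\begin{lemma}\label{lem:full}
The minimum defining $\PDP(G,m)$ is attained by a full cover. If $m\geq n$ and
every nontrivial full $m$-fold cover has more than $P(G,m)$ colorings, then so
does every nontrivial $m$-fold cover.
\end{lemma}
\begin{proof}
Enlarging a matching can only destroy colorings, which gives the first claim.
For the second, complete a cover which is not full to a full cover $\sigma$. If
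$\sigma$ is nontrivial, we are done. Otherwise we may assume that $\sigma$
consists of identities, and that the given cover does not match $(u,i)$ with
$(v,i)$ for some edge $uv$ and color $i$. Every proper coloring of $G$ is then a
coloring of the given cover. So is a map which sends $u$ and $v$ to $i$ and the
remaining vertices to distinct other colors.
\end{proof}

\begin{definition}
We consider the following sets of connected graphs $G$, the last three of which
come from \cite{DY}.
\begin{itemize}
\item $\DP_=$: we have $\PDP(G,m)=P(G,m)$ for every $m\geq1$.
\item $\DP_\approx$: we have $\PDP(G,m)=P(G,m)$ for all large $m$.
\item $\DP_<$: we have $\PDP(G,m)<P(G,m)$ for all large $m$.
\item $\DP^*$: for all large $m$, every nontrivial $m$-fold cover has more than
$P(G,m)$ colorings.
\end{itemize}
\end{definition}

\section{The matroid prescheme of a cover}

Recall that a finite poset $S$ with a least element is \textbf{simplicial} if
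each lower interval $S_{\leq x}$ is a Boolean lattice. We write $|x|$ for the
number of atoms below $x$. The \textbf{joins} of a subset $T\subseteq S$ are its
minimal upper bounds, and $\bigvee T$ is the set of them. The following is the
definition in \cite{Bib}, with its three local axioms combined into one.

\begin{definition}
A \textbf{matroid prescheme} is a simplicial poset $S$ with a function
$\rho\colon S\to\Z_{\geq0}$ such that:
\begin{enumerate}
\item[(\textbf{P1})] for each $x\in S$, the restriction of $\rho$ to
$S_{\leq x}$ is the rank function of a matroid, the \textbf{localization} at $x$.
\item[(\textbf{P2})] if $\ell$ is a maximal lower bound of $x$ and $y$, and
$\rho(\ell)=\rho(x)$, then $x$ and $y$ have a join.
\end{enumerate}
\end{definition}

Fix a full $m$-fold cover $\sigma$ of $G$. For $A\subseteq E$, let $c(A)$ be the
number of components of the graph $(V,A)$, let $b(A)$ be the number of balanced
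components, and let $V_0(A)$ be the set of vertices of the other components. By
a theorem of Zaslavsky \cite{Zas1}, the function $A\mapsto n-b(A)$ is the rank
function of a matroid on $E$, called the frame matroid.

\begin{definition}\label{def:prescheme}
Let $S(\sigma)$ be the set of pairs $(A,\zeta)$, where $A\subseteq E$ and
$\zeta\colon V_0(A)\to[m]$ clashes on every edge of $A$ with ends in $V_0(A)$.
Put $(A,\zeta)\leq(A',\zeta')$ if $A\subseteq A'$ and $\zeta'$ extends $\zeta$,
and let $\rho(A,\zeta)=n-b(A)$. The \textbf{layer} $L(x)$ of $x=(A,\zeta)$ is
the set of maps $V\to[m]$ which extend $\zeta$ and clash on every edge of $A$.
\end{definition}

On a balanced component, a map which clashes on every edge is determined by its
value at one vertex, and this value is arbitrary. Hence
\begin{equation}\label{eq:layer}
|L(x)|=m^{n-\rho(x)}.
\end{equation}

\begin{proposition}
The pair $(S(\sigma),\rho)$ is a matroid prescheme whose atoms are the edges of
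$G$. The joins of $A\subseteq E$ are the elements of the form $(A,\zeta)$.
\end{proposition}
\begin{proof}
If $(A',\zeta')\in S(\sigma)$ and $A\subseteq A'$, then
$V_0(A)\subseteq V_0(A')$. So there is exactly one element below $(A',\zeta')$
with first entry $A$. This shows that $S(\sigma)$ is simplicial and identifies
the joins. A single edge is balanced, so it carries exactly one atom. The
localizations are restrictions of the frame matroid, which gives (\textbf{P1}).

For (\textbf{P2}), let $x=(A,\zeta)$ and $y=(A',\zeta')$. Since $\ell\leq x$, we
have $L(x)\subseteq L(\ell)$, with equality by \eqref{eq:layer}. Thus any
$f\in L(y)\subseteq L(\ell)$ also lies in $L(x)$. The set $A\cup A'$, together
with the restriction of $f$ to $V_0(A\cup A')$, is then an upper bound of $x$
and $y$.
\end{proof}

\begin{proposition}\label{prop:count}
The number of colorings of $\sigma$ is
\[P(G,\sigma)=\sum_{x\in S(\sigma)}(-1)^{|x|}m^{n-\rho(x)}.\]
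\end{proposition}
\begin{proof}
Given $f\colon V\to[m]$, let $A_f$ be the set of edges on which it clashes, and
let $x_f=(A_f,f|_{V_0(A_f)})$. Then $f\in L(x)$ if and only if $x\leq x_f$. The
sum of $(-1)^{|x|}$ over the Boolean lattice below $x_f$ is $1$ if $f$ is a
coloring and $0$ otherwise. Now sum over $f$ and apply \eqref{eq:layer}.
\end{proof}

\begin{remark}
For a pure prescheme of rank $n$, the sum in Proposition~\ref{prop:count} is the
value at $m$ of the characteristic polynomial studied in \cite{Bib}. An
equivalent count, for permutation gain graphs, is due to Zaslavsky \cite{Zas2}.
\end{remark}

\begin{example}\label{ex:triangle}
Let $G$ be a triangle and $m=4$. Figure~\ref{fig:triangle} shows $S(\sigma)$
when the holonomy is the identity, a transposition, and a $4$-cycle. The numbers
of colorings are $24$, $26$, and $28$. The last two covers have the same frame
matroid, and they are told apart by the number of joins of the three edges.
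\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8,every node/.style={draw,circle,inner sep=1pt,font=\small}]
\begin{scope}
\hassebase
\node (t) at (0,3) {2};
\draw (t)--(ab) (t)--(ac) (t)--(bc);
\end{scope}
\begin{scope}[xshift=5cm]
\hassebase
\node (t) at (-.6,3) {3}; \node (u) at (.6,3) {3};
\draw (t)--(ab) (t)--(ac) (t)--(bc) (u)--(ab) (u)--(ac) (u)--(bc);
\end{scope}
\begin{scope}[xshift=10cm]
\hassebase
\end{scope}
\end{tikzpicture}
\caption{The three preschemes of Example~\ref{ex:triangle}, with the values of
$\rho$.}
\label{fig:triangle}
\end{figure}

\section{Joins and defects}\label{sec:joins}

An unbalanced cycle $C$ has $m-\df(C)$ joins, so its defect counts missing
joins. In this section, we compare a cover with the trivial one by adding up
these deficiencies. For a full $m$-fold cover $\sigma$, put
\[D_j=\sum_{C\text{ a cycle of length }j}\df(C)
\qquad\text{and}\qquad
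\eps(\sigma)=\frac{P(G,\sigma)-P(G,m)}{m^n}.\]

\begin{theorem}\label{thm:estimate}
Every full $m$-fold cover $\sigma$ of $G$ satisfies
\[\Big|\eps(\sigma)-\sum_{j\geq3}(-1)^{j+1}D_jm^{-j}\Big|
\leq 3^{|E|}\sum_{j\geq3}D_jm^{-j-1}.\]
\end{theorem}
\begin{proof}
The maps which clash on every edge of $A\subseteq E$ form the disjoint union of
the layers of the joins of $A$. Let $\nu(A)$ be their number, and put
$\delta(A)=m^{c(A)}-\nu(A)$. For a trivial cover we have $\nu(A)=m^{c(A)}$, so
Proposition~\ref{prop:count} gives
\[m^n\eps(\sigma)=\sum_{A\subseteq E}(-1)^{|A|+1}\delta(A).\]
Choose a maximal forest $T\subseteq A$. There are $m^{c(A)}$ maps which clash on
every edge of $T$. For $e\in A\setminus T$ with fundamental cycle $C_e$, exactly
$\df(C_e)m^{c(A)-1}$ of them fail to clash on $e$. Hence
$\delta(C)=\df(C)m^{n-|C|}$ for a cycle $C$, and in general
\[0\leq\delta(A)\leq\sum_{\text{cycles }C\subseteq A}\df(C)\,m^{c(A)-1}.\]
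The sets $A$ which are cycles give the main term. There are at most $3^{|E|}$
pairs $C\subsetneq A$, so it suffices to prove that each of them satisfies
\[\df(C)\,m^{c(A)-1}\leq\sum_j D_jm^{n-j-1}.\]
Pick $e\in A\setminus C$. If $e$ has an end outside $C$, then
$c(A)\leq n-|C|$ and the inequality follows. Otherwise $e$ is a chord, which
splits $C$ into two shorter cycles $C_1$ and $C_2$. The holonomy of $C$ is a
product of their holonomies, so $\df(C)\leq\df(C_1)+\df(C_2)$. As
$c(A)-1\leq n-|C|\leq n-|C_i|-1$, the inequality follows again.
\end{proof}

\begin{remark}
The constant does not depend on $m$ or $\sigma$. This matters because the
defects range from $0$ to $m$, so the terms for two consecutive lengths can have
the same size and opposite signs.
\end{remark}

\section{Graphs from presentations}\label{sec:graphs}

We now construct a graph whose triangles impose the relations of a given group,
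and whose cycles of lengths five and six are under our control.

\begin{definition}
A \textbf{weighted presentation} of a group $\Gamma$ is a finite presentation
whose relators are nonempty words without inverse letters, together with a
\textbf{length} $\lambda(s)\in\{5,6,7\}$ for each generator $s$.
\end{definition}

Any finite presentation can be cleared of inverse letters by adding, for each
generator $s$, a generator $\bar s$ and the relator $s\bar s$.

\begin{definition}\label{def:graph}
Given a weighted presentation, let $B$ be a union of directed cycles $C_s$ of
length $\lambda(s)$, one for each generator, which share one vertex and are
otherwise disjoint. A relator $\omega$ traces a directed closed walk
$(v_i)_{i\in\Z/k}$ in $B$, with $k\geq5$. For each $\omega$, add new vertices
$(i,j)$ with $i\in\Z/k$ and $j\in\{1,2,3\}$, and write $(i,0)=v_i$. Add the
edges
\begin{itemize}
\item from $(i,j)$ to $(i+1,j)$ for $1\leq j\leq3$, called \textbf{horizontal};
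\item from $(i,j)$ to $(i+1,j+1)$ for $0\leq j\leq2$, called \textbf{diagonal};
\item between $(i,j)$ and $(i,j+1)$ for $0\leq j\leq2$, called
\textbf{vertical};
\end{itemize}
and a new \textbf{apex} adjacent to all the vertices $(i,3)$. We call $j$ the
\textbf{level} of $(i,j)$, and we give the apex level $4$. The result is the
\textbf{presentation graph} $G$.
\end{definition}

The graph $G$ is connected and simple. The part added for $\omega$ is the
$1$-skeleton of a triangulated disk, formed by a cylinder and a cone, which is
attached to $B$ along $\omega$. Let $Y$ be the complex obtained by filling in
the triangles of these disks. It is a subdivision of the presentation complex,
so $\pi_1(Y)=\Gamma$, with $C_s$ representing $s$.

\begin{lemma}\label{lem:short}
Let $C$ be a cycle of $G$ of length at most $6$ which is not null-homotopic in
$Y$. Then either $C=C_s$ for a generator $s$, or $C$ has length $6$ and is freely
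homotopic, up to direction, to some $C_s$ with $\lambda(s)=5$.
\end{lemma}
\begin{proof}
If $C$ passed through an apex, then all its vertices would have level at least
$1$. It would then lie in a closed disk of $Y$, which is excluded. So $C$ lies
in the union of $B$ and the cylinders. This union deformation retracts onto $B$
by $(i,j)\mapsto v_i$. The retraction collapses vertical edges, and it sends
horizontal and diagonal edges to edges of $B$ with the same direction.

The image of $C$ is a closed walk of length at most $6$ which is not
null-homotopic in $B$. After cancelling backtracks it runs exactly once around
some $C_s$, since two turns need at least $10$ edges. Thus $\lambda(s)\leq|C|$.
If the inequality is strict, we are in the second case. If it is an equality,
then $C$ has no vertical edge and its image has no backtrack. So $C$, suitably
oriented, follows the direction of each of its edges. The level then never
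decreases along $C$, hence it is constant. At a positive level, $C$ would be a
whole horizontal ring, which bounds a disk. Therefore the level is $0$ and
$C=C_s$.
\end{proof}

In particular, all cycles of length $3$ or $4$ are null-homotopic in $Y$. If a
full $m$-fold cover has $D_3=0$, then its holonomy factors through $\pi_1(Y)$
and defines an action of $\Gamma$ on $[m]$. Conversely, every action on $[m]$
comes from such a cover: put the identity on a spanning tree, and on each
remaining edge put the permutation given by its fundamental loop. For an action,
write
\[\Delta_j=\sum_{\lambda(s)=j}\norm{s}\qquad(j=5,6,7).\]

\begin{proposition}\label{prop:graph}
From a weighted presentation one can compute an integer $\kappa\geq1$ such that
the following hold for every $m>\kappa$ and every full $m$-fold cover $\sigma$
of the presentation graph.
\begin{enumerate}
\item If $D_3>0$, then $\eps(\sigma)>0$.
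\item If $D_3=0$, then
$\big|m^5\eps(\sigma)-\Delta_5+\Delta_6/m\big|\leq\kappa(\Delta_5+1)/m$.
\item If $D_3=\Delta_5=\Delta_6=0$ and $\sigma$ is nontrivial, then
$\eps(\sigma)>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
All implied constants below are independent of $m$ and $\sigma$ and can be
computed from the presentation. We always have $D_j\leq2^{|E|}m$.

For (1), each $4$-cycle is null-homotopic in $Y$. So it is a product of
conjugates of boundaries of triangles, and such an expression can be found by
search. Hence $D_4=O(D_3)$. Theorem~\ref{thm:estimate} now gives
$m^3\eps(\sigma)=D_3+O((D_3+1)/m)$, which is positive for large $m$.

For (2), null-homotopic cycles have defect zero. Lemma~\ref{lem:short} gives
$D_4=0$, $D_5=\Delta_5$, and $D_6=\Delta_6+O(\Delta_5)$. By
Theorem~\ref{thm:estimate},
\[m^5\eps(\sigma)=D_5-D_6/m+O((D_5+1)/m),\]
and the claim follows.

For (3), the same formulas give $D_j=0$ for $j\leq6$. The action is nontrivial,
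so $D_7\geq\Delta_7>0$. Each cycle of $G$ represents a fixed word in the
generators, so $D_j=O(\Delta_7)=O(D_7)$ for all $j$. Theorem~\ref{thm:estimate}
gives $m^7\eps(\sigma)=D_7(1+O(1/m))$, which is positive for large $m$.
\end{proof}

\section{Transpositions and shears}\label{sec:core}

Proposition~\ref{prop:graph} rewards an action in which the generators of length
five move very few points and those of length six move many. Here we give a
group for which such actions have a rigid form.

In a presentation, we write $v\sim w$ for the relation $cvc^{-1}=w$, where $c$
is a new generator used nowhere else. Once permutations of a finite set have
been assigned to the other generators, this relation can be satisfied exactly
when $v$ and $w$ have the same cycle type. As in the groups of Baumslag and
Solitar \cite{BS}, we use it to restrict the orders of elements in finite
quotients.

\begin{definition}
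Let $\Gamma_0$ be the group with generators $d,\tau,r,a$, two conjugating
generators, and the relations:
\begin{enumerate}
\item[(\textbf{R1})] $d^2=\tau^2=r^3=(\tau r)^2=1$.
\item[(\textbf{R2})] $a$ commutes with $\tau$ and $r$.
\item[(\textbf{R3})] $a\sim a^6$ and $a\tau\sim da$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:standard}
Let $N$ be coprime to $6$, and on $X=\Z/N\times\F_3$ put
\begin{equation}\label{eq:standard}
a(x,i)=(x+1,i),\qquad r(x,i)=(x,i+1),\qquad \tau(x,i)=(x,-i).
\end{equation}
Let $d$ exchange $(0,1)$ and $(0,-1)$. Both $a$ and $a^6$ have three cycles of
length $N$. Both $a\tau$ and $da$ have one cycle of length $N$ and one of length
$2N$. So we obtain an action of $\Gamma_0$ with $\norm{d}=2$ and $\norm{r}=3N$.
\end{example}

\begin{lemma}\label{lem:rigid}
Let $\Gamma_0$ act on a finite set.
\begin{enumerate}
\item If $\norm{d}=0$, then $\norm{r}=0$.
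\item If $\norm{d}=2$ and $\norm{r}>0$, then $X=\supp r$ contains $\supp\tau$.
Moreover, $X$ can be identified with $\Z/N\times\F_3$, for some $N$ coprime to
$6$, so that \eqref{eq:standard} holds.
\end{enumerate}
\end{lemma}
\begin{proof}
The permutations $a$ and $a^6$ have the same order $k$, so $k$ is coprime to
$6$. By (\textbf{R2}) we have $(a\tau)^k=\tau$. The length of a cycle of $a\tau$
divides $2k$, and it divides $k$ exactly when it is odd. Hence $\supp\tau$ is
the union of the even cycles of $a\tau$. Note also that wherever $\tau$ is
trivial on an orbit of $\langle\tau,r\rangle$, so is $r$, by (\textbf{R1}).

If $d$ is trivial, then $a\tau$ is conjugate to $a$ and has no even cycle. So
$\tau$ is trivial, which proves (1).

Now let $d$ be a transposition. All cycles of $a$ are odd, and multiplication by
$d$ either merges two of them or splits one. In both cases $da$ has exactly one
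even cycle. Therefore $\supp\tau$ is a single cycle of $a\tau$.

By (\textbf{R1}) and (\textbf{R2}), the group $H=\Z/k\times\mathfrak S_3$ acts
through $a$, $\tau$, and $r$. The set $X$ is invariant, because $r$ generates a
normal subgroup. Every orbit in $X$ meets $\supp\tau$, and $\supp\tau$ lies in
one orbit. So $X$ is a single orbit and contains $\supp\tau$. The two factors of
$H$ have coprime orders, so a point stabilizer is a product of subgroups of the
factors. Thus $X\cong\Z/N\times\Omega$, where $N$ divides $k$ and $\Omega$ is a
transitive $\mathfrak S_3$-set on which $r$ has no fixed point. This forces
$|\Omega|\in\{3,6\}$. Since $\supp\tau$ is a single cycle of $a\tau$, the
involution $\tau$ has only one $2$-cycle on $\Omega$. So $|\Omega|=3$, which
proves (2).
\end{proof}

\begin{definition}
In the situation of Lemma~\ref{lem:rigid}(2), the \textbf{shear} with function
$\hat f\colon\Z/N\to\F_3$ is the permutation $f$ which is given on $X$ by
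$f(x,i)=(x,i+\hat f(x))$ and is trivial outside $X$.
\end{definition}

Multiplying shears adds their functions, and $r$ is the shear with the constant
function $1$. The next lemma shows that shears, sets, and affine maps can all be
specified by relations.

\begin{lemma}\label{lem:shear}
In the situation of Lemma~\ref{lem:rigid}(2), the following hold.
\begin{enumerate}
\item A permutation $f$ is a shear if and only if it satisfies
\[f^3=(\tau f)^2=1\quad\text{and}\quad fr=rf.\tag{\textbf{R4}}\]
\item For a shear $f$, the permutations $fr$ and $r$ are conjugate if and only
if $\hat f$ takes its values in $\{0,1\}$.
\item If a permutation $b$ commutes with $\tau$ and $r$, and
$bab^{-1}=a^\alpha$, then $\alpha$ is coprime to $N$ and $b$ acts on $X$ by
$(x,i)\mapsto(\alpha x+\beta,i)$ for some $\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Shears clearly satisfy (\textbf{R4}). Conversely, let $f$ satisfy it, so that
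$\tau f\tau=f^{-1}$. As $f$ commutes with $r$, it preserves $X$ and permutes the
columns $\{x\}\times\F_3$. Since $\tau$ preserves each column, the induced
permutation of the columns equals its inverse. Its cube is trivial, so it is
trivial. On each column $f$ commutes with $r$ and is therefore a translation.
Outside $X$, the permutation $\tau$ is trivial, so again $f=f^{-1}$ and $f$ is
trivial there. This proves (1).

The shear $fr$ has one $3$-cycle for each $x$ with $\hat f(x)\neq-1$, and $r$
has $N$ of them. This proves (2).

For (3), the permutation $b$ preserves $X$ and the set $\Z/N\times\{0\}$ of
fixed points of $\tau$ in $X$. Since it commutes with $r$, it has the form
$(x,i)\mapsto(\theta(x),i)$ on $X$ for a bijection $\theta$. The relation
$ba=a^\alpha b$ says that $\theta(x+1)=\theta(x)+\alpha$.
\end{proof}

\section{Affine conditions}\label{sec:affine}

We next enlarge $\Gamma_0$ so as to restrict the possible values of $N$.

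\begin{definition}
An \textbf{affine condition} $\Phi$ is a Boolean combination of finitely many
expressions of the form $\alpha x+\beta\in U$. Here $x$ is a single variable,
the \textbf{slope} $\alpha$ is a positive integer, $\beta$ is an integer, and
$U$ is either a set variable or the constant set $\{0\}$. A positive integer $N$
is \textbf{admissible} for $\Phi$ if:
\begin{enumerate}
\item[(\textbf{A1})] $N\equiv1\pmod 6$, and $N$ is coprime to every slope in
$\Phi$.
\item[(\textbf{A2})] the set variables can be replaced by subsets of $\Z/N$ so
that $\Phi$ holds for all $x\in\Z/N$.
\end{enumerate}
\end{definition}

Below, a \textbf{shear generator} means a new generator subject to
(\textbf{R4}). To \textbf{declare a word $w$ Boolean} means to impose the
relation $wr\sim r$.

\begin{definition}\label{def:group}
Write $\Phi$ using only negation and conjunction. The group $\Gamma_\Phi$ is
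obtained from $\Gamma_0$ by the following additions.
\begin{enumerate}
\item[(\textbf{R5})] Add shear generators $z$ and $g$, declare $z$ Boolean, and
impose $dz\sim d$ and $a^{-1}gag^{-1}=rz^{-1}$.
\item[(\textbf{R6})] For each slope $\alpha$, add a generator $b_\alpha$ which
commutes with $\tau$, $r$, and $z$, and satisfies
$b_\alpha ab_\alpha^{-1}=a^\alpha$.
\item[(\textbf{R7})] For each set variable $U$, add a shear generator $f_U$ and
declare it Boolean. Put $f_{\{0\}}=z$.
\item[(\textbf{R8})] Assign a word to each subformula of $\Phi$ recursively. The
word of $\alpha x+\beta\in U$ is
$(a^\beta b_\alpha)^{-1}f_U\,(a^\beta b_\alpha)$. The word of the negation of a
subformula with word $w$ is $rw^{-1}$. The word of the conjunction of
subformulas with words $v$ and $w$ is a new shear generator $f$, for which we
declare $f$, $vf^{-1}$, $wf^{-1}$, and $vwf^{-1}$ Boolean.
\item[(\textbf{R9})] Impose that the word of $\Phi$ equals $r$.
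\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:group}
Let $\Phi$ be an affine condition.
\begin{enumerate}
\item If $\Gamma_\Phi$ acts on a finite set with $\norm{d}=2$ and $\norm{r}>0$,
then $\norm{r}=3N$ for an admissible $N$.
\item If $N$ is admissible and $m\geq3N$, then $\Gamma_\Phi$ acts on $[m]$ with
$\norm{d}=2$ and $\norm{r}=3N$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), identify $\supp r$ with $\Z/N\times\F_3$ as in Lemma~\ref{lem:rigid}.
By Lemma~\ref{lem:shear}(1), the shear generators act as shears. By
(\textbf{R5}), the permutation $z=d\cdot dz$ is a product of two transpositions,
so it moves at most four points. As $z$ is Boolean, $\hat z$ is either zero or
the indicator function of one point. The last relation of (\textbf{R5}) reads
\begin{equation}\label{eq:cobound}
\hat g(x+1)-\hat g(x)=1-\hat z(x).
\end{equation}
Summing over $x$ gives $N=\sum_x\hat z(x)$ in $\F_3$. Since $N$ is coprime to
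$6$, we conclude that $\hat z$ is the indicator function of one point and that
$N\equiv1\pmod6$. After translating coordinates, this point is $0$.

By Lemma~\ref{lem:shear}(3), each slope is coprime to $N$, so (\textbf{A1})
holds. Since $b_\alpha$ commutes with $z$, it preserves the column over $0$, and
so it acts by $(x,i)\mapsto(\alpha x,i)$. By (\textbf{R7}) and
Lemma~\ref{lem:shear}(2), each $\hat f_U$ is the indicator function of a subset
of $\Z/N$, which we substitute for $U$.

We claim that the word of each subformula acts as the shear whose function is
the truth value, $0$ or $1$, of that subformula. The word of
$\alpha x+\beta\in U$ has the function $x\mapsto\hat f_U(\alpha x+\beta)$, and
$rw^{-1}$ has the function $1-\hat w$. For a conjunction, the four declarations
say that none of
\[\hat f,\qquad \hat v-\hat f,\qquad \hat w-\hat f,\qquad
\hat v+\hat w-\hat f\]
takes the value $-1=2$ in $\F_3$. The first three conditions say that $\hat f$
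takes values in $\{0,1\}$ and is $1$ only where $\hat v=\hat w=1$. Given this,
the fourth says that $\hat f$ is $1$ wherever $\hat v=\hat w=1$. So together
they are equivalent to $\hat f=\hat v\hat w$, proving the claim. Now
(\textbf{R9}) gives (\textbf{A2}).

For (2), start from Example~\ref{ex:standard}. Let $\hat z$ be the indicator
function of $0$, so that $dz$ is a transposition. Put $\hat g(x)=x \bmod 3$ for
$x=1,\dots,N$. This satisfies \eqref{eq:cobound} because $N\equiv1\pmod3$. Let
$b_\alpha(x,i)=(\alpha x,i)$. Take for $\hat f_U$ the indicator functions of
sets satisfying (\textbf{A2}), and for the generator of a conjunction take its
truth value. By the computations above, the two sides of each relation
$v\sim w$ have the same cycle type, and all other relations hold. So we obtain
an action on $3N$ points, to which we add $m-3N$ fixed points.
\end{proof}

\begin{theorem}\label{thm:affine}
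From an affine condition $\Phi$ one can compute a connected graph $G$ and an
integer $m_*$ such that the following hold for all $m\geq m_*$.
\begin{enumerate}
\item If some admissible $N$ satisfies $m/4\leq N\leq m/3$, then
$\PDP(G,m)<P(G,m)$.
\item If no admissible $N$ satisfies $m/5\leq N\leq m/3$, then every nontrivial
$m$-fold cover of $G$ has more than $P(G,m)$ colorings.
\end{enumerate}
\end{theorem}
\begin{proof}
Add to the presentation of $\Gamma_\Phi$ three generators $r_1,r_2,r_3$ with the
relations $r_i=r$, and clear it of inverse letters. Give $d$ length $5$, give
$r_1,r_2,r_3$ length $6$, and give all other generators length $7$. Then
\[\Delta_5=\norm{d}\qquad\text{and}\qquad\Delta_6=3\norm{r}\leq3m\]
for every action on $[m]$. Let $G$ be the presentation graph, take $\kappa$ from
Proposition~\ref{prop:graph}, and put $m_*=\max(20\kappa,n)$. For $m\geq m_*$
and a full cover with $D_3=0$, Proposition~\ref{prop:graph}(2) becomes
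\begin{equation}\label{eq:trade}
\Big|m^5\eps(\sigma)-\norm{d}+\frac{3\norm{r}}{m}\Big|
\leq\frac{\norm{d}+1}{20}.
\end{equation}

For (1), Proposition~\ref{prop:group}(2) provides a cover with $D_3=0$,
$\norm{d}=2$, and $\norm{r}=3N\geq3m/4$. It has
$m^5\eps(\sigma)\leq2-\frac94+\frac3{20}<0$.

For (2), by Lemma~\ref{lem:full} it suffices to show that $\eps(\sigma)>0$ for
a nontrivial full cover $\sigma$. By Proposition~\ref{prop:graph}(1), we may
assume that $D_3=0$. Since $d^2=1$, the number $\norm{d}$ is even, and there are
three cases.

If $\norm{d}=0$, then $\norm{r}=0$ by Lemma~\ref{lem:rigid}(1), and
Proposition~\ref{prop:graph}(3) applies.

If $\norm{d}=2$, then by Proposition~\ref{prop:group}(1) either $\norm{r}=0$ or
$\norm{r}=3N$ for an admissible $N\leq m/3$. Our hypothesis gives
$\norm{r}<3m/5$ in both cases. So \eqref{eq:trade} gives
$m^5\eps(\sigma)\geq2-\frac95-\frac3{20}>0$.

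If $\norm{d}\geq4$, then \eqref{eq:trade} gives
$m^5\eps(\sigma)\geq\frac{19}{20}\norm{d}-3-\frac1{20}>0$.
\end{proof}

\begin{example}
If $\Phi$ is a tautology with slope $1$, then every $N\equiv1\pmod6$ is
admissible, so the graph of Theorem~\ref{thm:affine} lies in $\DP_<$. Yet in
every nontrivial full cover of it, the shortest unbalanced cycle has length $3$,
$5$, or $7$, by Lemmas~\ref{lem:short} and \ref{lem:rigid}(1). So the parity of
the shortest unbalanced cycles does not decide the comparison in general.
\end{example}

\section{Counter machines}\label{sec:machines}

It remains to find affine conditions with complicated sets of admissible
integers. For this we use the encoding of a machine by products of primes, due
to Minsky \cite{Min} and Conway \cite{Con}.

\begin{definition}
A \textbf{counter machine} has finitely many states and finitely many counters,
which hold nonnegative integers. Each state carries one instruction, of one of
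two kinds:
\begin{itemize}
\item add $1$ to a given counter and go to a given state;
\item if a given counter is positive, subtract $1$ from it and go to a given
state, and otherwise go to a second given state.
\end{itemize}
The machine starts in a given state with all counters zero, and it runs forever.
Some of the states are \textbf{marked}. A time $t\geq0$ is \textbf{marked} if
the state after $t$ steps is marked.
\end{definition}

\begin{proposition}\label{prop:machine}
From a counter machine one can compute an affine condition $\Phi$, a positive
integer $Q$, and a program for a sequence $(y_t)_{t\geq0}$ of positive integers
with $y_{t+1}\geq3y_t$, which have the following property. An integer
$N>Qy_0+1$ is admissible for $\Phi$ if and only if $N=Qh+1$ and
$y_{t-1}<h\leq y_t$ for some integer $h$ and some marked time $t\geq1$.
\end{proposition}
\begin{proof}
Choose distinct primes $p_q$ and $p_c$ for the states $q$ and the counters $c$,
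and a further prime $\eta$. If after $t$ steps the machine is in state $q$ and
counter $c$ holds $k_c$, put
\[y_t=\eta^t\,p_q\prod_c p_c^{k_c}.\]
Each step multiplies this number by one of finitely many ratios, of the form
$\eta\,p_{q'}p_c^{e}/p_q$ with $e\in\{-1,0,1\}$. Take $\eta$ so large that all
these ratios are at least $3$. Let $Q$ be larger than all of them, and divisible
by $6$ and by all the chosen primes.

Let $J$ be the set of $j\in\{0,\dots,Q-1\}$ which are divisible by exactly one
of the primes $p_q$. An element $j\in J$ specifies the state $q$, and it
specifies as positive those counters $c$ for which $p_c$ divides $j$. So it
determines a ratio $\gamma_j$, and $y_{t+1}=\gamma_jy_t$ whenever
$y_t\equiv j\pmod Q$. The denominator of $\gamma_j$ divides both $j$ and $Q$.
Thus $\gamma_jj$ and $\gamma_jQ$ are integers, and every prime factor of
$\gamma_jQ$ divides $Q$.

Let $\Phi$ be the conjunction of the following, with set variables $I$ and $U$.
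\begin{enumerate}
\item[(\textbf{C1})] If $x=0$, then $x\in I$.
\item[(\textbf{C2})] If $x\neq0$, then $x\in I$ exactly when $x-1\in I$ and
$Qx+1\neq0$.
\item[(\textbf{C3})] If $x\in I$ and $x\neq0$, then $Qx-j\neq0$, for
$0\leq j<Q$.
\item[(\textbf{C4})] If $x-y_0=0$, then $x\in U$.
\item[(\textbf{C5})] For $j\in J$: if $x\in I$, $Qx+j\in U$, and $Qx+j\in I$,
then $\gamma_jQx+\gamma_jj\in U$.
\item[(\textbf{C6})] For $j\in J$ whose state is unmarked: if $x\in I$ and
$Qx+j\in U$, then $Qx+j\in I$.
\end{enumerate}
Condition (\textbf{A1}) implies that $N$ is coprime to $Q$, and it holds
whenever $N\equiv1\pmod Q$. So let $N>Qy_0+1$ be coprime to $Q$. We identify
$\Z/N$ with $\{0,\dots,N-1\}$.

We first show that (\textbf{C1})--(\textbf{C3}) hold for all $x$ if and only if
$N=Qh+1$ for some $h$ and $I=\{0,\dots,h-1\}$. Let $h\in\{1,\dots,N-1\}$ be the
solution of $Qh+1\equiv0\pmod N$. Conditions (\textbf{C1}) and (\textbf{C2}) say
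exactly that $I=\{0,\dots,h-1\}$. If $Qh+1=N$, then $0<Qx-j<N$ for $0<x<h$ and
$0\leq j<Q$, so (\textbf{C3}) holds. If instead $Qh+1\geq2N$, put
$x=\lceil N/Q\rceil$ and $j=Qx-N$. Then $Qx\leq N+Q-1<2N-1\leq Qh$. So $0<x<h$,
and (\textbf{C3}) fails.

Now let $N=Qh+1$ and $I=\{0,\dots,h-1\}$, and note that $h>y_0$. Let $t\geq1$ be
the time with $y_{t-1}<h\leq y_t$. Then $y_t\leq Qy_{t-1}<Qh$. As $x$ runs over
$I$ and $j$ over $\{0,\dots,Q-1\}$, the integer $Qx+j$ takes each value in
$\{0,\dots,Qh-1\}$ once, and no reduction modulo $N$ occurs. In particular, each
of $y_0,\dots,y_t$ has this form with $j\in J$.

If $U$ satisfies (\textbf{C4}) and (\textbf{C5}), then it contains
$y_0,\dots,y_t$ by induction. Since $y_t\notin I$, condition (\textbf{C6}) then
forces $t$ to be marked. Conversely, if $t$ is marked, then
$U=\{y_0,\dots,y_t\}$ satisfies (\textbf{C4})--(\textbf{C6}).
\end{proof}

Combining our constructions, we obtain a graph which follows the machine.

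\begin{theorem}\label{thm:sim}
From a counter machine one can compute a connected graph $G$, an integer $t_0$,
and a program for integers $m_0<m_1<\cdots$, which have the following property.
Let $t\geq t_0$. Suppose either that $m=m_t$, or that $m_t<m<m_{t+1}$ and the
times $t$ and $t+1$ are both marked or both unmarked.
\begin{enumerate}
\item If $t$ is marked, then $\PDP(G,m)<P(G,m)$.
\item If $t$ is unmarked, then every nontrivial $m$-fold cover of $G$ has more
than $P(G,m)$ colorings, and so $\PDP(G,m)=P(G,m)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $\Phi$, $Q$, and $y_t$ from Proposition~\ref{prop:machine}, and take $G$
and $m_*$ from Theorem~\ref{thm:affine}. Put $m_t=3(Qy_t+1)$, so that
$m_{t+1}\geq2m_t$. Choose $t_0\geq1$ such that $m_{t_0}$ exceeds $m_*$, $12Q$,
and $5(Qy_0+1)$. Then an integer $N\geq m/5$ is admissible if and only if
$N\equiv1\pmod Q$ and $m_{s-1}<3N\leq m_s$ for a marked time $s\geq1$.

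For (1), let $N$ be the largest integer with $N\equiv1\pmod Q$ and $3N\leq m$.
Then $N>m/3-Q\geq m/4$ and $m_t\leq3N\leq m$. So the corresponding time $s$ is
$t$ or $t+1$, and it is $t$ if $m=m_t$. In either case it is marked. Hence $N$
is admissible, and Theorem~\ref{thm:affine}(1) applies.

For (2), suppose that $m/5\leq N\leq m/3$. Then $m_{t-1}<3N\leq m$. So again the
corresponding time is $t$ or $t+1$, and it is $t$ if $m=m_t$. In either case it
is unmarked. Hence $N$ is not admissible, and Theorem~\ref{thm:affine}(2)
applies.
\end{proof}

\section{The comparison problem}

Recall that a set of finite objects is $\Pi^0_1$ if membership has the form
$\forall m\,R$, and it is $\Sigma^0_2$ if membership has the form
$\exists k\,\forall m\,R$, where $R$ is a decidable relation. Such a set is
\textbf{complete} if every set of the same kind reduces to it by a computable
map. We use the following standard facts \cite{Soa}. The set of Turing machines
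which never halt on the empty input is $\Pi^0_1$-complete. The set of Turing
machines which accept only finitely many inputs is $\Sigma^0_2$-complete. A
$\Pi^0_1$-complete set is not recursively enumerable, and neither a
$\Sigma^0_2$-complete set nor its complement is recursively enumerable. We also
use that every Turing machine can be effectively simulated by a counter machine
\cite{Min}.

\begin{theorem}\label{thm:large}
Each of the sets $\DP_\approx$, $\DP^*$, and $\DP_<$ is $\Sigma^0_2$-complete.
In particular, none of them is recursively enumerable, and none has a
recursively enumerable complement.
\end{theorem}
\begin{proof}
For given $G$ and $m$ there are finitely many covers, and their colorings can be
counted. So the three sets are $\Sigma^0_2$.

For the graph $G$ of Theorem~\ref{thm:sim}, we have the following equivalences.
\begin{itemize}
\item $G\in\DP_\approx$ if and only if $G\in\DP^*$, if and only if finitely many
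times are marked.
\item $G\in\DP_<$ if and only if finitely many times are unmarked.
\end{itemize}
Indeed, if all late times have the same status, then the theorem covers all
large $m$. If both kinds of time occur infinitely often, then the values
$m=m_t$ exclude $G$ from all three sets.

Given a Turing machine $\mathsf T$, construct a counter machine which runs
$\mathsf T$ on all inputs in parallel, and which enters a special state exactly
once for each accepted input. If we mark only the special state, then
$G\in\DP_\approx$ and $G\in\DP^*$ each hold exactly when $\mathsf T$ accepts
finitely many inputs. If we mark all the other states instead, then the same is
true of $G\in\DP_<$.
\end{proof}

\begin{theorem}\label{thm:all}
The set $\DP_=$ is $\Pi^0_1$-complete. In particular, it is undecidable and not
recursively enumerable.
\end{theorem}
\begin{proof}
The set is clearly $\Pi^0_1$. Given a Turing machine $\mathsf T$, construct a
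counter machine which simulates it on the empty input and, if $\mathsf T$ halts,
enters a state which it never leaves. Mark only this state. Take $G$ from
Theorem~\ref{thm:sim}, and put $M=m_{t_0}$. If $\mathsf T$ never halts, then
$\PDP(G,m)=P(G,m)$ for all $m\geq M$. If it halts, then $\PDP(G,m)<P(G,m)$ for
all large $m$.

Let $G'$ be obtained by identifying a vertex of $G$ with a vertex of the
complete graph $K_M$. For $m<M$ we have $\PDP(G',m)=P(G',m)=0$. For $m\geq M$,
put $k=(m-1)(m-2)\cdots(m-M+1)>0$. In any $m$-fold cover of $G'$, a coloring of
the part over $G$ extends greedily in at least $k$ ways. It extends in exactly
$k$ ways if the cover is trivial over $K_M$. Hence
\[\PDP(G',m)=k\,\PDP(G,m)\qquad\text{and}\qquad P(G',m)=k\,P(G,m).\]
Therefore $G'\in\DP_=$ if and only if $\mathsf T$ never halts.
\end{proof}

The least integer $k\geq\chi(G)$ such that $\PDP(G,m)=P(G,m)$ for all $m\geq k$
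is called the DP color function threshold \cite{Bec}. Its analogue for list
colorings is at most linear in the number of edges \cite{WQY}. For covers, no
computable bound is possible.

\begin{corollary}\label{cor:threshold}
There is no computable function $F$ such that every $G\in\DP_\approx$ with $n$
vertices satisfies $\PDP(G,m)=P(G,m)$ for all $m\geq F(n)$. The same is true for
$\DP_<$ and strict inequality.
\end{corollary}
\begin{proof}
With such an $F$, a graph would lie outside the set exactly when the relation
fails for some $m\geq F(n)$. The complement of the set would then be recursively
enumerable, contrary to Theorem~\ref{thm:large}.
\end{proof}

\begin{remark}
These results concern the class of all connected graphs. They leave room for
characterizations within restricted classes, such as the one for generalized
theta graphs in \cite{Hal}. They do show that no recursively enumerable
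collection of checkable sufficient conditions, of the kind given in
\cite{KM,MT,DY,ZD}, can exhaust any of $\DP_=$, $\DP_\approx$, $\DP^*$, and
$\DP_<$.
\end{remark}

\end{document}
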